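\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\E{{\mathbb E}}
\def\Sph{{\mathbb S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{A short proof of the sparse version of\\ Reznick's Positivstellensatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a positive definite form that is sparse with respect to blocks of variables having the running intersection property. Mai, Magron and Lasserre [Math. Oper. Res. 48 (2023), pp. 812--833] proved that $f=\sum_l\sigma_l/H_l^k$, where $\sigma_l$ is a sum of squares and $H_l$ is a fixed product of squared norms, both in the variables of block $l$. Their theorem also covers rational forms, and its proof goes through the real spectrum of an algebra of rational functions. We give a short elementary proof of the full theorem. The new step replaces one denominator by another, at the cost of an explicit and arbitrarily small sum of squares. The theorem then follows by one induction from the Weierstrass approximation theorem and Reznick's dense theorem, a proof of which is included.
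\end{abstract}

\tableofcontents

\section{Introduction and overview}

A representation by sums of squares (SOS) certifies that a polynomial is nonnegative, and semidefinite programming can search for one. The search is much cheaper when each square involves few variables.

\paragraph{Uniform denominators.}
Let $x=(x_1,\dots,x_n)$, and let $\Sigma[x]$ be the cone of SOS polynomials in $\R[x]$. A positive definite form need not lie in $\Sigma[x]$, but a standard multiplier always repairs this.

\begin{theorem}[Reznick \cite{reznick}]\label{thm:reznick}
For every positive definite form $q\in\R[x]$, one has $\|x\|_2^{2k}q\in\Sigma[x]$ for all large $k\in\N$.
\end{theorem}

\paragraph{Exploiting sparsity.}
For $T\subset I:=\{1,\dots,n\}$, write $x(T):=(x_i)_{i\in T}\in\R^T$. The SOS polynomials in these variables form the cone $\Sigma[x(T)]$, and those of degree at most $2t$ form $\Sigma[x(T)]_t$. Throughout, we fix blocks $I_1,\dots,I_p$ as follows.

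\begin{assumption}[Running intersection property]\label{ass:rip}
The sets $I_1,\dots,I_p$, $p\ge2$, are nonempty and have union $I$. Put $\hat I_l:=I_l\cap(I_1\cup\dots\cup I_{l-1})$, so that $\hat I_1=\emptyset$. For each $l\ge2$, an index $s_l<l$ is given with $\hat I_l\subset I_{s_l}$.
\end{assumption}

On compact sets, Lasserre \cite{lasserre} used this property to prove a sparse version of Putinar's Positivstellensatz. Grimm, Netzer and Schweighofer \cite{gns} found a short proof, which splits a positive sparse polynomial into positive summands, one per block. Quantitative versions appear in \cite{kmr}. Mai, Magron and Lasserre \cite{mml} treated the non-compact case and obtained the sparse version of Theorem~\ref{thm:reznick}, stated below as Theorem~\ref{thm:main}. Huang, Kang, Wang and Yang \cite{hkwy} later gave different certificates, with auxiliary variables in place of denominators.

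The proof in \cite{mml} is the only earlier proof of Theorem~\ref{thm:main} that we know. It has two stages. The first adapts the splitting of \cite{gns} to forms \cite[Lemmas 3.3--3.5]{mml}. Each resulting summand has several denominators, which in general vanish at points of the unit sphere of its block. Clearing them can destroy positive definiteness, so Theorem~\ref{thm:reznick} does not apply. The second stage \cite[Lemma 3.6]{mml} is therefore a separate Positivstellensatz for such summands. It requires the real spectrum of an algebra of rational functions, a theorem comparing geometrically and arithmetically bounded elements, and an Archimedean representation theorem (see \cite{iterated}).

\paragraph{Contribution.}
We show that the second stage can be avoided.
\begin{itemize}
\item The new ingredient is Lemma~\ref{lem:exchange}. It rests on the identity
\[
\frac{\sigma}{t^k}=\sigma\,\frac{1-(1-t^k)^{2N}}{t^k}+(1-t^k)^{2N}\,\frac{\sigma}{t^k}\,,\qquad 0<t\le1\,.
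\]
In the first term on the right, the denominator cancels. The second term has an SOS numerator if $\sigma$ is an SOS, and in our setting it tends to zero uniformly as $N\to\infty$.
\item With this lemma we remove each new denominator as soon as it appears. Eliminating a block then leaves a function of exactly the kind we started with, so a single induction proves the theorem.
\end{itemize}

The other ingredients are known, and we prove them in full. Lemma~\ref{lem:split} is the two-block splitting of \cite[Lemma 3]{gns}, in the homogeneous form of \cite[Lemma 3.4]{mml}. Our proof is shorter and uses the Weierstrass theorem where \cite{mml} uses a theorem of Varj\'u \cite{varju}, but the idea is theirs. Multipliers of the form $(1-t)^{2N}$ are a familiar way to absorb inequality constraints; see \cite{optimization} and \cite[Theorem 4]{gns}. Lemma~\ref{lem:exchange} uses them to cancel a denominator. The proof of Theorem~\ref{thm:reznick} in Appendix~\ref{app} follows Reznick's method.

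\section{Main results}

Put $r_T:=\|x(T)\|_2^2$ for $\emptyset\ne T\subset I$, and $r_\emptyset:=1$. For $l=1,\dots,p$, define
\[
\Phi_l:=r_{\hat I_l}\prod_{j>l,\ s_j=l}r_{\hat I_j}\,,\qquad H_l:=r_{I_l}\Phi_l\in\Sigma[x(I_l)]\,.
\]
These are the denominators of \cite{mml}, with the convention that an empty intersection contributes no factor.

Fix an integer $d\ge1$. For $\emptyset\neq T\subset I$, consider the vector space
\[
W_T:=\bigl\{\,q/r_T^k\ :\ k\in\N,\ q\in\R[x(T)]\text{ a form of degree }2(d+k)\,\bigr\}\,,
\]
where zero counts as a form of every degree. Each $h\in W_T$ satisfies $|h|\le c\,r_T^d$ for some constant $c$. We may therefore regard $h$ as a continuous function, equal to $0$ where $x(T)=0$. It is \emph{homogeneous of degree $2d$}, meaning that $h(\lambda x)=\lambda^{2d}h(x)$ for all $\lambda\in\R$. A continuous homogeneous function is \emph{positive definite on $\R^T$} if it is positive on $\R^T\setminus\{0\}$.

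\begin{theorem}[{\cite[Theorem 2.1]{mml}}]\label{thm:main}
Under Assumption~\ref{ass:rip}, let $f\in W_{I_1}+\dots+W_{I_p}$ be positive definite on $\R^n$. Then
\begin{equation}\label{eq:main}
f=\sum_{l=1}^p\frac{\sigma_l}{\|x(I_l)\|_2^{2k}\,\Phi_l^k}
\end{equation}
for some $k\in\N$ and some $\sigma_l\in\Sigma[x(I_l)]_{d+k(1+\deg(\Phi_l)/2)}$, $l=1,\dots,p$.
\end{theorem}

The proof is in Section~\ref{sec:proof.main}. Since $W_{I_l}$ contains every form of degree $2d$ in $x(I_l)$, the theorem includes the polynomial case \cite[Corollary 2.1]{mml}.

For completeness we also derive the two sparse Putinar--Vasilescu certificates of \cite{mml}. Add a variable $x_0$ to every block. The sets $\bar I_l:=I_l\cup\{0\}$ have the running intersection property with the same indices $s_l$. Let $\Theta_l$ be the polynomial $H_l$ of this new family, evaluated at $x_0=1$. Put $\omega_l:=\deg(\Theta_l)/2$ and $\theta_l:=1+r_{I_l}$.

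\begin{corollary}[{\cite[Corollaries 2.2 and 2.3]{mml}}]\label{cor:pv}
Under Assumption~\ref{ass:rip}, let $f=\sum_lf_l$ with $f_l\in\R[x(I_l)]$ of degree at most $2d$. Let $J=J_1\cup\dots\cup J_p$ be finite, let $g_j\in\R[x(I_l)]$ for $j\in J_l$, and put $u_j:=\lceil\deg(g_j)/2\rceil$. Suppose that $f\ge0$ on $S(g):=\{x\in\R^n:g_j(x)\ge0,\ j\in J\}$, and that $J=\emptyset$ or $\deg f<2d$. Then for each $\varepsilon>0$,
\[
f+\varepsilon\sum_{l=1}^p\theta_l^d=\sum_{l=1}^p\frac{\sigma_{0,l}+\sum_{j\in J_l}\sigma_{j,l}\,g_j}{\Theta_l^k}
\]
for some $k\in\N$, $\sigma_{0,l}\in\Sigma[x(I_l)]_{d+k\omega_l}$ and $\sigma_{j,l}\in\Sigma[x(I_l)]_{d+k\omega_l-u_j}$.
\end{corollary}

This is deduced from the theorem in Section~\ref{sec:proof.cor}.

\section{Preliminary material}

For $\emptyset\ne U\subset I$ and a nonzero form $D\in\Sigma[x(U)]$, put
\[
C_U(D):=\bigl\{\,\sigma/D^k\ :\ k\in\N,\ \sigma\in\Sigma[x(U)]\text{ a form of degree }2d+k\deg D\,\bigr\}\,.
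\]
A product of SOS polynomials is an SOS, so the exponent $k$ can always be increased. Hence $C_U(D)$ is closed under addition. Likewise $C_U(D)\subset C_U(DD')$ for every nonzero form $D'\in\Sigma[x(U)]$. Theorem~\ref{thm:reznick}, applied to the numerator of $h$, gives
\begin{equation}\label{eq:dense}
h\in W_U\text{ is positive definite on }\R^U\quad\Longrightarrow\quad h\in C_U(r_U)\,.
\end{equation}

The first lemma changes the denominator $r_T$ into $r_U$.

\begin{lemma}\label{lem:exchange}
Let $\emptyset\ne T\subset U\subset I$, $\varphi\in W_T$ and $\varepsilon>0$. Then there is $\rho\in C_U(r_Ur_T)$ such that $\varphi-\rho\in W_U$ and $0\le\rho\le\varepsilon\,r_U^d$.
\end{lemma}

\begin{proof}
Choose $c$ larger than the maximum of $|\varphi|$ on the unit sphere of $\R^T$. By \eqref{eq:dense}, we have $\varphi+c\,r_T^d=\sigma/r_T^k$ for some $k\ge1$ and some form $\sigma\in\Sigma[x(T)]$ of degree $2(d+k)$. Put $t:=r_T/r_U\in[0,1]$ and, for $N\ge1$,
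\[
\rho:=(1-t^k)^{2N}\,\frac{\sigma}{r_T^k}=\frac{(r_U^k-r_T^k)^{2N}\,\sigma}{r_U^{2kN}\,r_T^k}\in C_U(r_Ur_T)\,.
\]
By the binomial formula,
\[
\varphi-\rho=-c\,r_T^d-\sum_{i=1}^{2N}(-1)^i\binom{2N}{i}\frac{\sigma\,r_T^{k(i-1)}}{r_U^{ki}}\in W_U\,.
\]
In particular $\rho$ extends continuously to $\R^U$. Since $0\le\sigma/r_T^k\le2c\,r_T^d$, we have
\[
0\le\rho\le2c\,t^d(1-t^k)^{2N}\,r_U^d\le2c\,\max\bigl\{\delta^d,(1-\delta^k)^{2N}\bigr\}\,r_U^d
\]
for every $\delta\in(0,1)$, by considering the cases $t\le\delta$ and $t\ge\delta$. Take $\delta$ small and then $N$ large.
\end{proof}

The second lemma is the splitting of \cite{gns,mml}.

\begin{lemma}\label{lem:split}
Let $U,V\subset I$ with $T:=U\cap V\ne\emptyset$. Let $g:\R^V\to\R$ and $h:\R^U\to\R$ be continuous and homogeneous of degree $2d$, with $g+h$ positive definite on $\R^{U\cup V}$. Then there is $\varphi\in W_T$ such that $g+\varphi$ is positive definite on $\R^V$ and $h-\varphi$ is positive definite on $\R^U$.
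\end{lemma}

\begin{proof}
Write $g=g(w,y)$ and $h=h(y,z)$, where $y=x(T)$. Both vanish at the origin, so
\begin{equation}\label{eq:axes}
g(w,0)>0\ \text{ for }w\ne0\,,\qquad h(0,z)>0\ \text{ for }z\ne0\,.
\end{equation}
For $y$ in the unit sphere $\Sph$ of $\R^T$, put
\[
a(y):=-\min_w g(w,y)\,,\qquad b(y):=\min_z h(y,z)\,.
\]
These minima exist and are continuous in $y$. By symmetry it suffices to check this for $b$, and we may assume $U\ne T$. By \eqref{eq:axes} and compactness, there is $\delta>0$ such that $h(y,z)\ge\delta$ whenever $\|y\|_2\le\delta$ and $\|z\|_2=1$. By homogeneity, $h(y,z)\ge\delta\|z\|_2^{2d}$ whenever $y\in\Sph$ and $\|z\|_2\ge1/\delta$. Since $h(\cdot,0)$ is bounded on $\Sph$, we may restrict $z$ to a closed ball $B$ independent of $y$. The claim follows because $h$ is uniformly continuous on the compact set $\Sph\times B$.

The functions $a$ and $b$ are even, and $a<b$ because $g+h$ is positive definite. The Weierstrass theorem, applied to $(a+b)/2$, gives a polynomial $q$ with $a<q<b$ on $\Sph$. Its even part satisfies the same inequalities. Multiplying the homogeneous components of that part by powers of $r_T$, we may assume that $q$ is a form of degree $2(d+k)$ with $k\in\N$.

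Put $\varphi:=q/r_T^k$. Then $g+\varphi$ and $h-\varphi$ are positive when $y\in\Sph$, hence by homogeneity whenever $y\ne0$. The case $y=0$ is \eqref{eq:axes}.
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof.main}

\begin{proof}
Put $C_l:=C_{I_l}(H_l)$ and $V_m:=I_1\cup\dots\cup I_m$. We show by induction on $m$ that every $f\in W_{I_1}+\dots+W_{I_m}$ that is positive definite on $\R^{V_m}$ lies in $C_1+\dots+C_m$. For $m=p$, passing to a common exponent $k$ gives \eqref{eq:main}, with $\sigma_l$ a form of degree $2d+k(2+\deg\Phi_l)$, as required.

The case $m=1$ follows from \eqref{eq:dense}. Let $m\ge2$, $T:=\hat I_m$ and $s:=s_m$. Write $f=g+h$ with $g\in W_{I_1}+\dots+W_{I_{m-1}}$ and $h\in W_{I_m}$.

If $T=\emptyset$, then $g$ and $h$ are the restrictions of $f$ to $\R^{V_{m-1}}$ and $\R^{I_m}$, so they are positive definite there. Apply the induction hypothesis to $g$ and \eqref{eq:dense} to $h$.

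If $T\ne\emptyset$, then Lemma~\ref{lem:split} and compactness of the unit spheres give $\varphi\in W_T$ and $\varepsilon>0$ with
\begin{equation}\label{eq:margin}
g+\varphi\ge2\varepsilon\,r_{V_{m-1}}^d\,,\qquad h-\varphi\ge2\varepsilon\,r_{I_m}^d\,.
\end{equation}
Apply Lemma~\ref{lem:exchange} to $\varphi$ with $U=I_s$, and to $-\varphi$ with $U=I_m$. Since $r_T$ is one of the factors defining $\Phi_s$ and $\Phi_m$, we get $\rho\in C_s$ and $\rho'\in C_m$ with
\[
\varphi-\rho\in W_{I_s}\,,\quad \rho\le\varepsilon\,r_{I_s}^d\le\varepsilon\,r_{V_{m-1}}^d\,,
\qquad
-\varphi-\rho'\in W_{I_m}\,,\quad \rho'\le\varepsilon\,r_{I_m}^d\,.
\]
Now write
\[
f=(g+\varphi-\rho)+(h-\varphi-\rho')+\rho+\rho'\,.
\]
The first bracket lies in $W_{I_1}+\dots+W_{I_{m-1}}$, and it is positive definite on $\R^{V_{m-1}}$ by \eqref{eq:margin}. By induction it belongs to $C_1+\dots+C_{m-1}$. The second bracket lies in $W_{I_m}$, and it is positive definite on $\R^{I_m}$ by \eqref{eq:margin}. By \eqref{eq:dense} it belongs to $C_m$. Hence $f\in C_1+\dots+C_m$.
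\end{proof}

\begin{remark}\label{rem:two}
Step $m\ge2$ only produces terms in $C_{I_m}(r_{I_m}r_{\hat I_m})$ and $C_{I_{s_m}}(r_{I_{s_m}}r_{\hat I_m})$, and the base case produces a term in $C_{I_1}(r_{I_1})$. Since $s_2=1$, the proof gives the more precise representation
\[
f=\sum_{l=2}^p\left(\frac{\tau_l}{(r_{I_l}\,r_{\hat I_l})^k}+\frac{\tau_l'}{(r_{I_{s_l}}\,r_{\hat I_l})^k}\right),\qquad \tau_l\in\Sigma[x(I_l)]\,,\quad\tau'_l\in\Sigma[x(I_{s_l})]\,.
\]
Each denominator involves at most two norms, however many blocks meet a given one.
\end{remark}

\subsection{Proof of Corollary \ref{cor:pv}}\label{sec:proof.cor}

\begin{proof}
We homogenize as in \cite{mml}, and use the monotonicity argument of \cite[Theorem 4]{gns} on the sphere. Put
\[
F:=x_0^{2d}f(x/x_0)+\varepsilon\sum_{l=1}^pr_{\bar I_l}^d\,,\qquad
G_{j,l}:=\lambda\,\frac{x_0^{2u_j}g_j(x/x_0)}{r_{\bar I_l}^{u_j}}\quad(j\in J_l)\,,
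\]
where $\lambda>0$ is so small that all $|G_{j,l}|\le1$. For $N\ge1$, let
\[
F_N:=F-\sum_{l=1}^p\sum_{j\in J_l}x_0^{2d}\,G_{j,l}(1-G_{j,l})^{2N}\in W_{\bar I_1}+\dots+W_{\bar I_p}\,.
\]
For $a\in[-1,1]$, the sequence $-a(1-a)^{2N}$ is nondecreasing. Its limit is $0$ if $a\ge0$ and $+\infty$ if $a<0$. So at a point with $x_0\ne0$, the value $F_N$ tends to $F>0$ if $x/x_0\in S(g)$, and to $+\infty$ otherwise. At a nonzero point with $x_0=0$ we have $F_N=F>0$, because the form $x_0^{2d}f(x/x_0)$ vanishes there if $\deg f<2d$ and is nonnegative if $J=\emptyset$.

The increasing open sets $\{F_N>0\}$ thus cover the unit sphere of $\R^{n+1}$, so some $F_N$ is positive definite. Apply Theorem~\ref{thm:main} to it, increase $k$ until $k\ge(2N+1)u_j$ for all $j$, and set $x_0=1$. This gives the stated identity with
\[
\sigma_{j,l}:=\lambda\,(\theta_l^{u_j}-\lambda g_j)^{2N}\,\Theta_l^k\big/\theta_l^{(2N+1)u_j}\in\Sigma[x(I_l)]_{k\omega_l-u_j}\,.\qedhere
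\]
\end{proof}

\section{Conclusion}

The sparse version of Reznick's Positivstellensatz follows from the dense one by two elementary operations: splitting off a block, and exchanging a denominator. The same argument shows that two norms in each denominator suffice. Like \cite{mml}, we give no bound on $k$. Since Lemma~\ref{lem:exchange} is explicit and \cite{reznick} bounds the exponent in Theorem~\ref{thm:reznick}, a natural next step is a quantitative version of Lemma~\ref{lem:split}.

\appendix
\section{Appendix: proof of Theorem \ref{thm:reznick}}\label{app}

As in \cite{reznick}, we write $\|x\|_2^{2k}q$ as a positively weighted average of even powers of linear forms, by inverting an operator close to the identity. See \cite{mnr,ff} for refinements of this method, and \cite{mnr} for the use of Gaussian integrals. No estimates are needed here, since we do not bound $k$.

\begin{proof}
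Let $\deg q=2\nu$, and let $\xi$ be a standard Gaussian vector in $\R^n$. For any form $h$ of degree $2\nu$, completing the square in the Gaussian density gives
\[
\E\bigl[e^{\langle x,\xi\rangle}h(\xi)\bigr]=e^{\|x\|_2^2/2}\,\E\bigl[h(x+\xi)\bigr]\,.
\]
The odd moments of $\xi$ vanish, so $\E[h(x+\xi)]=\sum_{i=0}^\nu h_i(x)$, where $h_i$ is a form of degree $2(\nu-i)$ depending linearly on $h$, and $h_0=h$. Expand both exponentials; termwise integration is justified by dominated convergence. Comparing the terms of degree $2(\nu+k)$ in $x$ gives
\[
\frac{\E\bigl[\langle x,\xi\rangle^{2(\nu+k)}h(\xi)\bigr]}{(2\nu+2k)!}=\frac{\|x\|_2^{2k}}{2^k\,k!}\,L_kh\,,
\qquad
L_kh:=h+\sum_{i=1}^\nu\frac{k!}{2^i\,(k+i)!}\,\|x\|_2^{2i}\,h_i\,.
\]
On the finite-dimensional space of forms of degree $2\nu$, the linear maps $L_k$ tend to the identity. Hence $L_k$ is invertible for large $k$, and $L_k^{-1}q\to q$. Positive definiteness is an open condition, so $h:=L_k^{-1}q$ is positive definite for large $k$.

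Write $\langle x,\xi\rangle^{\nu+k}=a(\xi)^\top v(x)$, where $v(x)$ is the vector of monomials of degree $\nu+k$. Then $\|x\|_2^{2k}q$ is a positive multiple of $v(x)^\top Mv(x)$, where $M:=\E[h(\xi)\,a(\xi)a(\xi)^\top]$ is positive semidefinite. It is therefore an SOS.
\end{proof}

\end{document}
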